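# The optimal $L^1$ contraction for bounded solutions of degenerate parabolic equations with arbitrary Lévy diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endal and Jakobsen proved a local $L^1$ contraction for bounded entropy solutions of $u_t+\operatorname{div}f(u)-\mathcal L\varphi(u)=g$, assuming that $\varphi$ is locally Lipschitz and that the Lévy measure of $\mathcal L$ has an exponential moment. We remove both assumptions and find the best possible estimate. For each fixed time and final weight, we characterize all bounded weights on the initial data and on the source for which a weighted $L^1$ contraction holds. Consequences include a hitting-probability estimate, a Duhamel formula with an explicit integrable kernel, and well-posedness in $L^\infty$ for every Lévy measure and every continuous nondecreasing $\varphi$.

## 1. Introduction and results

We consider
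$$\partial_tu+\operatorname{div}f(u)-\mathcal L\varphi(u)=g\qquad\text{in }Q_T=\mathbb R^d\times(0,T).\tag{1}$$
Throughout we assume only the following.

- The flux $f:\mathbb R\to\mathbb R^d$ is locally Lipschitz, and $\varphi:\mathbb R\to\mathbb R$ is continuous and nondecreasing.
- Sources are measurable and satisfy $\int_0^T\|g(t)\|_\infty\,dt<\infty$.
- Either $\mathcal L=\Delta$, or, for a measure $\mu\ge0$ on $\mathbb R^d\setminus\{0\}$ with $\int\min(1,|z|^2)\,d\mu<\infty$,
$$\mathcal L\phi(x)=\int\big(\phi(x+z)-\phi(x)-z\cdot D\phi(x)\mathbf 1_{|z|\le1}\big)\,d\mu(z).$$

For a bounded entropy subsolution $u$ and supersolution $v$ with sources $g_u,g_v$, we write
$$w=(u-v)^+,\qquad S=(g_u-g_v)^+.$$

### 1.1 Previous results

Endal and Jakobsen [11, Theorem 2.8] proved that, when $S=0$,
$$\int_{B(x_0,R)}w(t)\le\int_{B(x_0,R+1+L_ft)}\Phi(-\,\cdot,L_\varphi t)*w(0),\tag{2}$$
with an additional Duhamel term when $S\neq0$. Here $L_f,L_\varphi$ are Lipschitz constants and $\Phi$ is a viscosity solution of $\Phi_t=(\mathcal L^*\Phi)^+$. They assume that $\varphi$ is locally Lipschitz and that $\int_{|z|>1}e^{c|z|}d\mu<\infty$ for some $c>0$. The moment condition excludes the fractional Laplacian, and they ask whether it can be relaxed [11, Remark 2.9(d)]. The fractional Laplacian with linear $\varphi$ had been treated by Alibaud [1].

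The sharpest later estimate that I know is due to Alibaud, Endal and Jakobsen [2], extending Pogodaev's first order result [15]. For *local*, possibly anisotropic, diffusion with *locally Lipschitz* nonlinearities, they show that a Hamilton–Jacobi–Bellman semigroup provides weights for the $L^1$ contraction. They also show that it is the smallest *semigroup* that does so.

Uniqueness of bounded solutions is known in several further cases.

- Andreianov and Maliki [4] treat $\mathcal L=\Delta$ with continuous $\varphi$, and Andreianov and Brassart [3] treat the fractional Laplacian. Both allow some non-Lipschitz fluxes, and both use radial weights adapted to the operator.
- Cifani and Jakobsen [8] treat general $\mu$, for Lipschitz $\varphi$ and integrable solutions.
- For $f=0$ and continuous $\varphi$, symmetric $\mu$ is treated in [9] when the difference of solutions is integrable. Manifolds and graphs are treated in [12, 5].

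### 1.2 The weight

Fix $I=[m,M]$ with $m<M$, put $F=(f,\varphi)$, and let
$$K=\Big\{\frac{F(\xi)-F(\xi')}{\xi-\xi'}:\ \xi,\xi'\in I,\ \xi\ne\xi'\Big\}\subset\mathbb R^d\times[0,\infty).$$
Every $k=(b,a)\in K$ has $|b|\le L_f$, the Lipschitz constant of $f$ on $I$. The component $a$ may be unbounded.

Let $X$ be the Lévy process with generator $\mathcal L^*$ and $X_0=0$. For $k=(b,a)$ and finite nonempty $K'\subset K$, set
$$P_t\phi(x)=\mathbb E\,\phi(x+X_t),\qquad P^k_t\phi(x)=\mathbb E\,\phi(x+tb+X_{at}),\qquad J^{K'}_t\phi=\max_{k\in K'}P^k_t\phi .$$
From now on $\psi$ denotes a bounded, nonnegative, lower semicontinuous function. Let $\mathcal V_t(\psi)$ be the family of all functions
$$J^{K'}_{h_1}\cdots J^{K'}_{h_n}\psi',\qquad h_i\ge0,\quad \textstyle\sum h_i=t,\quad \psi'\in C_0(\mathbb R^d),\quad 0\le\psi'\le\psi,$$
with $K'\subset K$ finite. Define
$$G_t\psi(x)=\sup_{V\in\mathcal V_t(\psi)}V(x).$$
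This is Nisio's construction [14, 10] of the semigroup of $\Psi_t=\sup_{(b,a)\in K}(b\cdot D\Psi+a\mathcal L^*\Psi)$. It makes sense for unbounded $K$, and we will need no viscosity theory.

### 1.3 New results

**Theorem 1 (weighted contraction).** *Let $u,v$ be an entropy subsolution and supersolution with values in $I$. For all $\psi$ and $t\in[0,T]$,*
$$\int w(t)\,\psi\le\int w(0)\,G_t\psi+\int_0^t\!\!\int S(s)\,G_{t-s}\psi\,dx\,ds.\tag{3}$$

Taking $\psi=1$ gives the global contraction, and with it the comparison principle:
$$\|w(t)\|_1\le\|w(0)\|_1+\int_0^t\|S(s)\|_1\,ds.\tag{4}$$

**Theorem 2 (optimality).**

*(a) Fix $T>0$, $\psi$, and nonnegative $W_0\in L^\infty(\mathbb R^d)$, $W\in L^\infty(Q_T)$. The inequality*
$$\int w(T)\,\psi\le\int w(0)\,W_0+\iint_{Q_T}S\,W\tag{5}$$
*holds for all pairs of entropy solutions with values in $I$ and arbitrary sources if and only if*
$$W_0\ge G_T\psi\ \text{ a.e.}\qquad\text{and}\qquad W(x,s)\ge G_{T-s}\psi(x)\ \text{ a.e.}$$

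*(b) Suppose that $\varphi$ is absolutely continuous on $I$. Let $0\le\Psi_t\in L^\infty(\mathbb R^d)$ for $t\ge0$, with $\Psi_0\ge\psi$. Suppose that $\int w(h)\Psi_t\le\int w(0)\Psi_{t+h}$ for all $t,h\ge0$ and all source-free entropy solutions with values in $I$. Then $\Psi_t\ge G_t\psi$ a.e., for every $t$.*

Part (b) extends the duality theorem of [2] to nonlocal and to singular diffusions. Part (a) concerns a single time and a single $\psi$, and assumes no semigroup structure. To my knowledge it is new even for $\mathcal L=\Delta$. It also shows that (3) implies the full estimate of [11], which has the form (5).

To state explicit versions, define for $\Lambda>0$
$$\mathcal E(\Lambda)=\max_{m\le\xi'\le\xi\le M}\big[\varphi(\xi)-\varphi(\xi')-\Lambda(\xi-\xi')\big],\qquad\omega(y)=\inf_{\Lambda>0}\big(\Lambda y+\mathcal E(\Lambda)\big).$$
By uniform continuity, $0\le\mathcal E(\Lambda)\to0$ as $\Lambda\to\infty$. If $\varphi$ is $\Lambda$-Lipschitz on $I$, then $\mathcal E(\Lambda)=0$. The function $\omega$ is the least concave modulus of continuity of $\varphi$ on $I$.

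**Theorem 3 (explicit forms).** *Let $u,v$ be as in Theorem 1 and let $0<t\le T$.*

*(a) Let $\mathcal C$ be the closed convex hull of the $b$-components of $K$. Let $\ell$ and $L\le\infty$ be the infimum and supremum of the $a$-components. For open $U\subset\mathbb R^d$,*
$$G_t\mathbf 1_U(x)\le\mathbb P\big(x+X_s\in U-t\mathcal C\ \text{ for some finite }s\in[\ell t,Lt]\big).$$
*Equality holds if $f$ is affine on $I$ and $\ell=0$.*

*(b) Let $\delta>0$ and let $\chi\in C_c^\infty(B(0,\delta))$ be a probability density. Put*
$$\nu=(\mathcal L^*\chi)^+,\qquad\Phi_s=\chi+\int_0^sP_\sigma\nu\,d\sigma,\qquad\text{so that}\quad\|\Phi_s\|_1=1+s\|\nu\|_1<\infty .$$
*Write $\check\Phi_s(x)=\Phi_s(-x)$ and $B^\tau=B(x_0,R+\delta+L_f\tau)$. For all $x_0\in\mathbb R^d$ and $R,\Lambda>0$,*
$$\int_{B(x_0,R)}w(t)\le\int_{B^t}\check\Phi_{\Lambda t}*w(0)+\int_0^t\!\!\int_{B^{t-s}}\check\Phi_{\Lambda(t-s)}*S(s)\,dx\,ds+\mathcal E(\Lambda)\,t\,\|\nu\|_1|B^t|.\tag{6}$$

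*(c) Fix a probability density $\chi_1\in C_c^\infty(B(0,1))$. Let $H(R)=\|\mathcal L^*[R^{-d}\chi_1(\cdot/R)]\|_1$, and let $[w]_R$ be the supremum of the averages of $w$ over balls of radius $R$. If $S=0$ and $R\ge L_ft$, then*
$$[w(t)]_R\le C_d\Big([w(0)]_R+t\,H(R)\,\omega\big([w(0)]_R\big)\Big).$$

For Lipschitz $\varphi$ and $\Lambda=L_\varphi$, the last term of (6) vanishes. An estimate of the form (2) therefore holds for every Lévy measure, which answers the question in [11]. Part (c) says that the solution map inherits the modulus of continuity of $\varphi$ in uniformly local $L^1$. For $\mathcal L=-(-\Delta)^{\alpha/2}$ one has $H(R)=cR^{-\alpha}$.

**Theorem 4 (well-posedness).** *For every $u_0\in L^\infty(\mathbb R^d)$ and every source $g$, equation (1) has exactly one bounded entropy solution with $u(0)=u_0$.*

Non-Lipschitz fluxes as in [3, 4], and anisotropic local diffusion as in [2], are outside the class (1) and are not treated here.

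**Methods.** As in [11, 2], we test Kato's inequality with mollified supersolutions of a dual equation. The new step is to truncate the weight by a resolvent potential, whose mass exactly balances the error caused by large slopes of $\varphi$. The use of resolvents with a small parameter in uniqueness proofs goes back to Brezis and Crandall [6]. Theorem 2(a) adapts two devices from control theory: chattering controls, and smoothing a nonlinearity by a fast "dither" signal [17].

## 2. Preliminaries

Write $\mathcal A(q,q_0)=-\operatorname{div}q+\mathcal Lq_0$, so that (1) reads $u_t=\mathcal AF(u)+g$. Let $\mathcal W=\bigcap_jW^{j,1}(\mathbb R^d)$. Its elements are smooth, with all derivatives in $C_0$.

The operators $\mathcal L,\mathcal L^*$ are bounded from $W^{j+2,1}$ to $W^{j,1}$. The $P_t^k$ are commuting convolutions with probability measures. They form strongly continuous contraction semigroups on $C_0$ and on each $W^{j,1}$, with generator $b\cdot D+a\mathcal L^*$ on $\mathcal W$; see [16]. We write $\rho_\delta$ for a standard mollifier.

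For $r>0$ put $\mathcal L^r\phi=\int_{|z|>r}(\phi(\cdot+z)-\phi)\,d\mu$, with $\mathcal L^r=0$ when $\mathcal L=\Delta$. Put $\mathcal L_r=\mathcal L-\mathcal L^r$.

We use the definitions of [11]. A function $u\in L^\infty(Q_T)\cap C([0,T];L^1_{\rm loc})$ is an *entropy subsolution* if, for all $c\in\mathbb R$ and $r>0$,
$$\partial_t(u-c)^++\operatorname{div}\big[\mathbf 1_{u>c}(f(u)-f(c))\big]-\mathcal L_r(\varphi(u)-\varphi(c))^+\le\mathbf 1_{u>c}\big(\mathcal L^r\varphi(u)+g\big)\tag{7}$$
in distributions. When $\mathcal L=\Delta$ one also requires $\varphi(u)\in L^2(0,T;H^1_{\rm loc})$. A function $v$ is a *supersolution* if $-v$ is a subsolution for the nonlinearity $-F(-\,\cdot)$ and the source $-g$. A *solution* is both.

Taking $c$ outside the range shows that entropy solutions solve (1) in distributions. Classical solutions are entropy solutions [7, 8].

We use the following existence result.

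**Known result** [11, Theorem 3.3]. *If $\varphi$ is locally Lipschitz, and either $\mathcal L=\Delta$ or $\int_{|z|>1}e^{c|z|}d\mu<\infty$ for some $c>0$, then (1) has an entropy solution for every $u_0\in L^\infty$ and every source.*

**Lemma 5 (Kato's inequality).** *Let $u,v$ be as in Theorem 1. On $\{u>v\}$ let $(b,a)=(F(u)-F(v))/(u-v)\in K$. For $0\le\phi\in C^1([0,t];W^{2,1})$,*
$$\int w(t)\phi(t)\le\int w(0)\phi(0)+\int_0^t\!\!\int\Big[w\big(\partial_s\phi+b\cdot D\phi+a\mathcal L^*\phi\big)+S\phi\Big].\tag{8}$$

*Proof.* By density and the time continuity of $w$, it suffices to treat $\phi\in C_c^\infty(Q_T)$, without boundary terms. For $\mathcal L=\Delta$ and continuous $\varphi$, this is Carrillo's inequality [7] in the form of [13, Theorem 3.9]. For arbitrary $\mu$ it is [11, Proposition 4.2]. That proposition is stated for Lipschitz $\varphi$, so we recall why continuity suffices.

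Take $c=v(y,s)$ in the inequality for $u(x,t)$, and $c=u(x,t)$ in the inequality for $v(y,s)$. Test both with $\phi(x,t)\rho_\delta(x-y,t-s)$, integrate, and add. Put $Z(x,y)=(\varphi(u(x,t))-\varphi(v(y,s)))^+$. Monotonicity of $\varphi$ gives
$$\mathbf 1_{u>v}\big(\mathcal L^r\varphi(u)(x)-\mathcal L^r\varphi(v)(y)\big)\le\int_{|z|>r}\big(Z(x+z,y+z)-Z(x,y)\big)\,d\mu .$$
These simultaneous translations leave $\rho_\delta$ unchanged. The drift part of $\mathcal L_r$ acts through $D_x+D_y$, which annihilates $\rho_\delta$. For fixed $\delta$, the rest of $\mathcal L_r$ contributes $O(\int_{|z|\le r}|z|^2d\mu)$.

Letting $r\to0$ therefore leaves the diffusion term $\int Z\rho_\delta\,\mathcal L^*\phi(x,t)$. Since $\varphi(u),\varphi(v)$ are bounded and $\mathcal L^*\phi\in L^1$, it tends to $\iint(\varphi(u)-\varphi(v))^+\mathcal L^*\phi$ as $\delta\to0$. The remaining terms are the usual Kružkov terms. ∎

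**Lemma 6.** *The function $(x,t)\mapsto G_t\psi(x)$ is lower semicontinuous, $G_0\psi=\psi$, and $0\le G_t\psi\le\sup\psi$. The family $\Psi_t=G_t\psi$ is the smallest family of nonnegative Borel functions with*
$$\Psi_0\ge\psi,\qquad P_h^k\Psi_t\le\Psi_{t+h}\quad(k\in K,\ t,h\ge0).\tag{9}$$

*Proof.* If $h_i=\alpha_it$ with fixed $\alpha_i$, then $J^{K'}_{h_1}\cdots J^{K'}_{h_n}\psi'(x)$ is continuous in $(x,t)$. This gives lower semicontinuity. The bounds and the initial value are clear.

Since $J^{K'}_{h+h'}\le J^{K'}_hJ^{K'}_{h'}$, a member of $\mathcal V_t(\psi)$ increases when the partition is refined. It also increases with $K'$ and $\psi'$. Hence $\mathcal V_t(\psi)$ is an upward directed family of continuous functions. By Lindelöf's theorem it contains a sequence $V_j\uparrow G_t\psi$.

We have $P_h^kV_j\le G_{t+h}\psi$, and monotone convergence gives (9). Conversely, (9) implies $J^{K'}_{h_1}\cdots J^{K'}_{h_n}\psi'\le\Psi_{h_1+\dots+h_n}$ by induction on $n$. ∎

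## 3. Proof of Theorem 1

Fix $t>0$, a slope $k_0=(b_0,a_0)\in K$, and numbers $N\ge1$ and $\Lambda\ge\max(1,a_0)$.

**Step 1: truncation.** Define
$$\theta_\Lambda=\int_0^\infty e^{-s/\Lambda}P_s\big[e^{-|\cdot|}\big]\,ds .$$
This function is continuous, $\theta_\Lambda\ge\theta_1>0$, and
$$\|\theta_\Lambda\|_1=c_d\Lambda,\qquad P_s\theta_\Lambda\le e^{s/\Lambda}\theta_\Lambda,\qquad\theta_\Lambda(x+y)\le e^{|y|}\theta_\Lambda(x),$$
where $c_d=\int e^{-|x|}dx$. Thus $P^k_h\theta_\Lambda\le e^{(L_f+a/\Lambda)h}\theta_\Lambda$ for $k=(b,a)\in K$. Put
$$\Gamma_s=\min\big(G_s\psi,\ Ne^{(L_f+1)s}\theta_\Lambda\big).$$
Then $\Gamma$ is lower semicontinuous and integrable in $x$. By (9),
$$P^k_h\Gamma_s\le e^{h(a-\Lambda)^+/\Lambda}\,\Gamma_{s+h}\qquad(k\in K).\tag{10}$$

**Step 2: regularization.** Let $0<\delta<t$, and let $\vartheta_\delta\in C_c^\infty(0,\delta)$ be a probability density. For $s\ge\delta$ set
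$$\Gamma^\delta_s=\int\vartheta_\delta(\sigma)\,(P^{k_0}_\sigma\rho_\delta)*\Gamma_{s-\sigma}\,d\sigma .$$
The map $\sigma\mapsto\vartheta_\delta(\sigma)P_\sigma^{k_0}\rho_\delta$ is smooth with values in $\mathcal W$, and hence so is $s\mapsto\Gamma^\delta_s$. Since $a_0\le\Lambda$, inequality (10) gives
$$\Gamma_s^\delta\le\rho_\delta*\Gamma_s .$$
Convolutions commute, so $\Gamma^\delta$ also satisfies (10). Differentiating at $h=0$ yields
$$b\cdot D\Gamma^\delta+a\mathcal L^*\Gamma^\delta-\partial_s\Gamma^\delta\le\frac{(a-\Lambda)^+}{\Lambda}\,\Gamma^\delta\qquad\text{for all }(b,a)\in K.$$

**Step 3: testing.** Apply (8) on $[0,t-\delta]$ with $\phi(s)=\Gamma^\delta_{t-s}$. On $\{u>v\}$,
$$w\,(a-\Lambda)^+=\big(\varphi(u)-\varphi(v)-\Lambda(u-v)\big)^+\le\mathcal E(\Lambda).$$
Moreover $\Lambda^{-1}\|\Gamma_s^\delta\|_1\le c_dNe^{(L_f+1)t}$ for $s\le t$, and this bound does not depend on $\Lambda$. With $C=c_d\,t\,e^{(L_f+1)t}$ we obtain
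$$\int w(t-\delta)\,\Gamma^\delta_\delta\le\int w(0)\,\rho_\delta*\Gamma_t+\int_0^t\!\!\int S(s)\,\rho_\delta*\Gamma_{t-s}+CN\mathcal E(\Lambda).$$

**Step 4: limits.** Let $\delta\to0$ along a sequence for which $w(t-\delta)\to w(t)$ a.e. The number $\Gamma_\delta^\delta(x)$ is the average of $\Gamma$ against probability measures that converge weakly to the Dirac mass at $(x,0)$. Lower semicontinuity gives $\liminf\Gamma^\delta_\delta\ge\Gamma_0$, and we use Fatou's lemma on the left. On the right, $\rho_\delta*\Gamma_s\to\Gamma_s$ in $L^1$ for each $s$, and dominated convergence applies in $s$.

Since $\Gamma_s\le G_s\psi$ and $\Gamma_0\ge\min(\psi,N\theta_1)$,
$$\int w(t)\min(\psi,N\theta_1)\le\int w(0)\,G_t\psi+\int_0^t\!\!\int S(s)\,G_{t-s}\psi+CN\mathcal E(\Lambda).$$
Let $\Lambda\to\infty$, and then $N\to\infty$. ∎

## 4. Proof of Theorem 3

**(a)** Call the probability $\Psi_t(x)$, and put $\Psi_0=\mathbf 1_U$. For $(b,a)\in K$, independence and stationarity of increments give
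$$P_h^k\Psi_t(x)=\mathbb P\big(x+hb+X_{ah+s}\in U-t\mathcal C\text{ for some finite }s\in[\ell t,Lt]\big),$$
where only $s=0$ is allowed if $t=0$. This is at most $\Psi_{t+h}(x)$, because $hb+t\mathcal C\subset(t+h)\mathcal C$ and $\ell\le a\le L$. Lemma 6 gives $G_t\mathbf 1_U\le\Psi_t$.

Now let $f$ be affine and $\ell=0$. After a translation we may assume $\mathcal C=\{0\}$. Members of $\mathcal V_t$ depend continuously on the slopes, so we may use finite subsets of $\overline K$. Take $K'=\{(0,0),(0,a)\}\subset\overline K$ and $h_i=t/n$, and let $\psi'\uparrow\mathbf 1_U$. Here $J^{K'}_{t/n}\phi=\max(\phi,P_{at/n}\phi)$, so induction gives
$$G_t\mathbf 1_U(x)\ge\mathbb P\big(x+X_{iat/n}\in U\text{ for some }0\le i\le n\big).$$
Let $n=2^j\to\infty$. Since paths are right continuous and $U$ is open, the right side tends to the probability of visiting $U$ during $[0,at]$. Take $a=L$, or let $a\to\infty$ if $L=\infty$.

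**(b)** Put $\gamma_\tau=\mathbf 1_{B^\tau}*\rho_\varepsilon$. The derivative $\partial_\tau\gamma_\tau$ is $L_f$ times the mollified surface measure of $\partial B^\tau$, so $\partial_\tau\gamma\ge L_f|D\gamma|$. Also
$$\partial_s\Phi_s=P_s\nu\ge0,\qquad\mathcal L^*\Phi_s=\mathcal L^*\chi+P_s\nu-\nu\le P_s\nu .$$
The function $\Gamma_\tau=\Phi_{\Lambda\tau}*\gamma_\tau$ lies in $C^1([0,t];W^{2,1})$. By the preceding inequalities,
$$w\big(-\partial_\tau\Gamma+b\cdot D\Gamma+a\mathcal L^*\Gamma\big)\le w(a-\Lambda)\,(P_{\Lambda\tau}\nu)*\gamma_\tau\le\mathcal E(\Lambda)\,(P_{\Lambda\tau}\nu)*\gamma_\tau .$$
The integral of the right side over $\mathbb R^d$ is at most $\mathcal E(\Lambda)\|\nu\|_1|B^t|$. Use $\phi(s)=\Gamma_{t-s}$ in (8), let $\varepsilon\to0$, and note that $\chi*\mathbf 1_{B^0}\ge\mathbf 1_{B(x_0,R)}$. This gives (6).

**(c)** Apply (6) with $\delta=R$ and $\chi=R^{-d}\chi_1(\cdot/R)$. Then $\|\nu\|_1\le H(R)$, and $B^t\subset B(x_0,3R)$ is covered by $C_d$ balls of radius $R$. Hence
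$$[w(t)]_R\le C_d\big((1+\Lambda tH(R))[w(0)]_R+tH(R)\mathcal E(\Lambda)\big).$$
Take the infimum over $\Lambda$. ∎

## 5. Compactness and well-posedness

The first lemma shows that the $H^1$ condition in the local case is automatic for solutions.

**Lemma 7.** *If $\mathcal L=\Delta$ and $u\in L^\infty(Q_T)\cap C([0,T];L^1_{\rm loc})$ solves (1) in distributions, then $\varphi(u)\in L^2(0,T;H^1_{\rm loc})$.*

*Proof.* Let $\chi\in C_c^\infty(\mathbb R^d)$ and $Z=\chi\varphi(u)$. Then $\chi u_t=\Delta Z-\operatorname{div}q+\tilde g$, where
$$q=\chi f(u)+2\varphi(u)D\chi\in L^2(Q_T),\qquad\tilde g=\chi g+f(u)\cdot D\chi+\varphi(u)\Delta\chi\in L^1(Q_T).$$
For $h>0$ let $Ey(t)=h^{-1}\int_0^te^{-(t-s)/h}y(s)\,ds$. If $p=E^*y$, then $y=p-hp'$ and $p(T)=0$. Therefore $\langle Ey,y\rangle=\langle y,p\rangle\ge\|E^*y\|_2^2$.

Put $u_h=e^{-t/h}u(0)+Eu$, so that $\partial_tu_h=(u-u_h)/h=E(u_t)$. Apply $E$ to the equation, mollify in $x$, and pair with $Z^\delta=\rho_\delta*Z$. This gives
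$$\|E^*DZ^\delta\|_2^2\le\|q\|_2\|E^*DZ^\delta\|_2+\|\tilde g\|_1\|Z\|_\infty-\big\langle\rho_\delta*(\chi\partial_tu_h),Z^\delta\big\rangle .$$
As $\delta\to0$, the last pairing tends to
$$\iint\chi^2\varphi(u)\partial_tu_h\ge\iint\chi^2\varphi(u_h)\partial_tu_h\ge-C.$$
The first inequality is monotonicity of $\varphi$. The constant $C$ is independent of $h$, because $\varphi(u_h)\partial_tu_h$ is the time derivative of a uniformly bounded function. So $DE^*Z$ is bounded in $L^2$ uniformly in $h$, while $E^*Z\to Z$ as $h\to0$. ∎

**Lemma 8.** *Let $y_n\in C([0,T];L^1_{\rm loc})$ be uniformly bounded. Suppose they satisfy (7) and its supersolution counterpart with nonlinearities $F_n(\xi,t)=(f_n,\varphi_n)$, where $\varphi_n$ is nondecreasing in $\xi$, with operators $\mathcal L_{(n)}$, and with sources $g-\beta(y_n)$, where $\beta$ is continuous. Assume:*

1. *On bounded sets, the $F_n(\cdot,t)$ are bounded and equicontinuous uniformly in $n,t$. For each $\xi$, $F_n(\xi,\cdot)\to F(\xi)$ weak-$*$ in $L^\infty(0,T)$.*
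2. *Either $\mathcal L_{(n)}=\mathcal L$, or $\mathcal L_{(n)}$ has Lévy measure $\mathbf 1_{|z|\le n}\mu$.*
3. *For every ball $B$, $\sup_{n,t}\|y_n(\cdot+z,t)-y_n(\cdot,t)\|_{L^1(B)}\to0$ as $z\to0$.*

*Then a subsequence converges a.e. and in $C([0,T];L^1_{\rm loc})$ to an entropy solution $y$ of (1) with source $g-\beta(y)$.*

*Proof.* By the distributional equation, the functions $\rho_\delta*y_n$ are equicontinuous in time for each $\delta$. Together with assumption 3, the Arzelà–Ascoli theorem gives a convergent subsequence.

Let $H_n(\xi,t)$ be either $F_n(\xi,t)$ or $\mathbf 1_{\xi>c}(F_n(\xi,t)-F_n(c,t))$, and let $H$ be the corresponding function for $F$. By equicontinuity, $H_n(y_n,t)-H_n(y,t)\to0$ boundedly a.e. Approximating $y$ uniformly by simple functions shows that $H_n(y,t)\to H(y)$ weak-$*$.

Hence the left side of (7) passes to the limit, the operator $\mathcal L_r$ being the same for all $n\ge\max(1,r)$. Also $\mathcal L^r_{(n)}\varphi_n(y_n,t)\to\mathcal L^r\varphi(y)$ weak-$*$. For all but countably many $c$ we have $\mathbf 1_{y_n>c}\to\mathbf 1_{y>c}$ a.e., so the right side passes to the limit too. The remaining $c$ are reached by decreasing sequences. The supersolution inequalities are symmetric, and Lemma 7 supplies the $H^1$ condition. ∎

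**Proof of Theorem 4.** Uniqueness follows from (4).

For existence, let $u_n$ be the solution given by [11, Theorem 3.3] for $\varphi_n=\varphi*\rho_{1/n}$ and, in the nonlocal case, the measure $\mathbf 1_{|z|\le n}\mu$. Comparison with the solutions $\pm(\|u_0\|_\infty+\int_0^t\|g\|_\infty)$ shows that all $u_n$ take values in one compact interval $I$. The function $\mathcal E$ for $\varphi_n$ on $I$ is at most the function $\tilde{\mathcal E}$ for $\varphi$ on $I+[-1,1]$.

Fix $\chi$, and let $\Phi^{(n)}_s$ be the kernels of Theorem 3(b). They increase with $s$. The operator $\mathcal L-\mathcal L_{(n)}$ has norm at most $2\mu(|z|>n)$ on $L^1$, so $\Phi^{(n)}_{\Lambda T}\to\Phi_{\Lambda T}$ in $L^1$. Applying (6) to $u_n(\cdot+z)$ and $u_n$, in both orders, gives
$$\sup_t\int_{B(x_0,R)}|u_n(\cdot+z,t)-u_n(\cdot,t)|\le\int d_z\,\big(\Phi^{(n)}_{\Lambda T}*\mathbf 1_{B^T}\big)+C\tilde{\mathcal E}(\Lambda).$$
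Here $C$ is independent of $n,z,\Lambda$, and
$$d_z=|u_0(\cdot+z)-u_0|+\int_0^T|g(\cdot+z,s)-g(\cdot,s)|\,ds .$$
As $z\to0$, $d_z$ stays bounded and tends to $0$ in $L^1_{\rm loc}$. For fixed $\Lambda$, the weights form a relatively compact subset of $L^1$. Hence the integral tends to $0$ uniformly in $n$. Letting $\Lambda\to\infty$ verifies assumption 3, and Lemma 8 with $\beta=0$ gives a solution. ∎

## 6. Proof of Theorem 2

The "if" part of (a) is Theorem 1. In §§6.1–6.4 we assume that (5) holds for all entropy solutions with values in $I$, and prove the lower bounds.

### 6.1 Passing to a smooth nonlinearity

Let $c_0=(m+M)/2$, let $0<\delta<(M-m)/2$, and put $I_\delta=(m+\delta,M-\delta)$. Choose a smooth probability density $\kappa$ that is positive on $(-\delta,\delta)$ and zero elsewhere. Define the smooth nonlinearity
$$\bar F(\xi)=\int F(\xi+\xi')\kappa(\xi')\,d\xi' .$$
Call $\bar u$ a *test path* if it takes values in $I_\delta$ and $t\mapsto\bar u(t)-c_0$ is continuous and piecewise $C^1$ from $[0,T]$ to $\mathcal W$. Its *residual* is
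$$\bar g_u=\partial_t\bar u-\mathcal A\bar F(\bar u)\in L^1\cap L^\infty(Q_T).$$

**Lemma 9.** *Inequality (5) holds for any two test paths $\bar u,\bar v$, with $w=(\bar u-\bar v)^+$ and $S=(\bar g_u-\bar g_v)^+$.*

*Proof.* **Construction.** There is a $1$-periodic, locally absolutely continuous function $\zeta:\mathbb R\to[-\delta,\delta]$, with $\zeta(0)=0$, whose values over one period have density $\kappa$. To obtain it, run the quantile function of $\kappa$ up and then down, and shift the origin. Put $\zeta_n(t)=\zeta(nt)$.

Write $\bar g=\bar g_u$. Choose $m_1,M_1\in I_\delta$ so that the closure of the range of $\bar u$, which contains $c_0$, lies in $(m_1,M_1)$. Choose a bounded, Lipschitz, nondecreasing $\beta$ with
$$\beta=0\text{ on }[m_1,M_1],\qquad\beta(M-\delta)\ge\|\bar g\|_\infty,\qquad\beta(m+\delta)\le-\|\bar g\|_\infty .$$

For $y\in c_0+L^1(Q_T)$, let $\zeta_n+\mathcal Ty$ be the entropy solution of (1) with initial value $\bar u(0)$ and source $\zeta_n'+\bar g-\beta(y)$. The function $c_0+\zeta_n$ is a solution with source $\zeta_n'$. Hence (4) gives $\mathcal Ty-c_0\in L^\infty(0,T;L^1)$, and also
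$$\|\mathcal Ty(t)-\mathcal Ty'(t)\|_1\le\operatorname{Lip}(\beta)\int_0^t\|y-y'\|_1\,ds .$$
So $\mathcal T$ is a contraction for the $L^1$ norm with a suitable exponential weight in time. Let $y_n$ be its fixed point. Then $u_n=y_n+\zeta_n$ is an entropy solution of (1) with source $\zeta_n'+\bar g-\beta(y_n)$.

**The equation for $y_n$.** We claim that $y_n$ satisfies the entropy inequalities with nonlinearity $F_n(\xi,t)=F(\xi+\zeta_n(t))$ and source $\bar g-\beta(y_n)$.

Test (7) for $u_n$ with $\phi(x,t)\vartheta_\varepsilon(c-c_1-\zeta_n(t))$, where $\vartheta_\varepsilon\in C_c^\infty(0,\varepsilon)$ is a probability density. This is admissible by approximation, since $\zeta_n\in W^{1,1}(0,T)$. Integrate in $c$. The time derivative falling on $\vartheta_\varepsilon$ produces
$$-\zeta_n'\phi\int(u_n-c)^+\vartheta_\varepsilon'\,dc=-\zeta_n'\phi\int\mathbf 1_{u_n>c}\,\vartheta_\varepsilon\,dc,$$
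which cancels the term $\zeta_n'$ in the source. Letting $\varepsilon\to0$ gives the subsolution inequality for $y_n$ at level $c_1$. The supersolution inequality is symmetric.

**The range of $u_n$.** For $c\ge M_1$, the set $\{y_n>c\}\subset Q_T$ has finite measure. Monotonicity gives $\mathbf 1_{y_n>c}\mathcal L^r\varphi_n(y_n)\le\mathcal L^r(\varphi_n(y_n)-\varphi_n(c))^+$. Thus
$$\partial_t(y_n-c)^+\le\mathcal A\big[\mathbf 1_{y_n>c}(F_n(y_n,t)-F_n(c,t))\big]+\mathbf 1_{y_n>c}\big(\bar g-\beta(y_n)\big),$$
and the expression in square brackets is integrable. Test with cutoffs $\chi(x/R)\to1$, for which the gradient and $\mathcal L^*[\chi(\cdot/R)]$ tend to zero uniformly. We get
$$\int(y_n(t)-c)^+\le\int_0^t\!\!\int\mathbf 1_{y_n>c}\big(\bar g-\beta(y_n)\big).$$
Taking $c=M-\delta$ gives $y_n\le M-\delta$. Symmetrically $y_n\ge m+\delta$. So $u_n$ takes values in $I$. Taking $c=M_1$, and adding the symmetric inequality at $m_1$, gives
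$$\|\beta(y_n)\|_{L^1(Q_T)}\le\iint\mathbf 1_{y_n\notin[m_1,M_1]}\,|\bar g|.\tag{11}$$

**The limit.** Since $\zeta_n'$ does not depend on $x$, (4) and Gronwall's lemma give
$$\|y_n(\cdot+z,t)-y_n(\cdot,t)\|_1\le e^{T\operatorname{Lip}\beta}\Big(\|\bar u(\cdot+z,0)-\bar u(\cdot,0)\|_1+\|\bar g(\cdot+z,\cdot)-\bar g\|_{L^1(Q_T)}\Big).$$
By periodicity, $F_n(\xi,\cdot)\to\bar F(\xi)$ weak-$*$. By Lemma 8, a subsequence of $y_n$ converges to an entropy solution $y$ for the nonlinearity $\bar F$, with initial value $\bar u(0)$ and source $\bar g-\beta(y)$. By (11) and Fatou's lemma, $\beta(y)\in L^1(Q_T)$.

The test path $\bar u$ is an entropy solution for $\bar F$ with source $\bar g$, and $\beta(\bar u)=0$. Therefore (4), applied with $\bar F$, shows that $\|y(t)-\bar u(t)\|_1$ is bounded and is at most $\operatorname{Lip}(\beta)\int_0^t\|y-\bar u\|_1\,ds$. Hence $y=\bar u$. Now (11) and dominated convergence give $\beta(y_n)\to0$ in $L^1(Q_T)$.

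Construct $v_n$ from $\bar v$ in the same way, with the same $\zeta_n$. Along a subsequence, $u_n-v_n\to\bar u-\bar v$ in $C([0,T];L^1_{\rm loc})$, with equality at $t=0$. The terms $\zeta_n'$ cancel in the difference of the sources, which therefore tends to $\bar g_u-\bar g_v$ in $L^1(Q_T)$. Apply (5) to $u_n,v_n$, and use Fatou's lemma and $W\in L^\infty$. ∎

### 6.2 A nearly optimal flow of mass

Fix a partition $0=t_0<\dots<t_n=T$, a set $K'=\{k_1,\dots,k_N\}\subset K$, and $\psi'\in C_0$ with $0\le\psi'\le\psi$. Define
$$V_n=\psi',\qquad V_i=J^{K'}_{t_{i+1}-t_i}V_{i+1}.$$
Let $p_0\in\mathcal W$ be strictly positive, and let $0\le\varrho\in C_c^\infty(\mathbb R^d\times(0,t_1))$. We shall prove
$$\int p_0V_0+\int_0^{t_1}\!\!\int\varrho(s)\,P^{k_1}_{t_1-s}V_1\le\int p_0W_0+\iint\varrho\,W.\tag{12}$$

Given $\eta_0>0$, choose strictly positive smooth functions $\lambda_{ij}$, with bounded derivatives, such that
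$$\sum_j\lambda_{ij}=1,\qquad\sum_j\lambda_{ij}P^{k_j}_{t_{i+1}-t_i}V_{i+1}\ge V_i-\eta_0 .$$
For example, approximate $P^{k_j}_{t_{i+1}-t_i}V_{i+1}$ uniformly by $a_{ij}\in C_c^\infty$, and take $\lambda_{ij}$ proportional to $e^{Aa_{ij}}$ with $A$ large.

Starting from $p(0)=p_0$, define $p=\sum_{j=1}^Np_j$ successively on the intervals $[t_i,t_{i+1}]$ by
$$\partial_tp_j=\mathcal A(k_jp_j)+\mathbf 1_{j=1}\varrho,\qquad p_j(t_i)=\lambda_{ij}\,p(t_i).$$
These linear equations are solved by the adjoints of the $P^{k_j}_t$, which are convolutions with probability measures. So on each interval the $p_j$ are strictly positive and smooth in time with values in $\mathcal W$. Their sum $p$ is continuous across the $t_i$.

By duality, $\int p(t_{i+1})V_{i+1}\ge\int p(t_i)(V_i-\eta_0)$, with the $\varrho$-term of (12) added on the right when $i=0$. Summing over $i$,
$$\int p(T)\psi'\ge\big(\text{left side of (12)}\big)-n\eta_0\big(\|p_0\|_1+\|\varrho\|_1\big).$$
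Since $\eta_0$ is arbitrary, (12) will follow from
$$\int p(T)\,\psi'\le\int p_0W_0+\iint\varrho\,W.\tag{13}$$

### 6.3 Realizing the flow as a difference of test paths

We keep $p_1,\dots,p_N$ fixed and prove (13). Let $\eta>0$.

**Loops with prescribed mean slope.** For small $\delta$ there are $\gamma_j\in C_c^\infty(0,1)$, with $c_0+\gamma_j$ taking values in $I_\delta$, such that the smooth functions
$$\mathsf k_j(\lambda)=\int_0^1\bar F'\big(c_0+\lambda\gamma_j(\sigma)\big)\,d\sigma,\qquad0\le\lambda\le1,$$
satisfy $|\mathsf k_j(1)-k_j|<\eta$.

Indeed, $F$ is continuous and $\bar F\to F$ locally uniformly as $\delta\to0$. So for small $\delta$, each $k_j$ is within $\eta/2$ of a difference quotient of $\bar F$ between two points $\xi,\xi'\in I_\delta$. That quotient equals $\int_0^1\bar F'(\xi+\sigma(\xi'-\xi))\,d\sigma$. It remains to multiply $\xi+\sigma(\xi'-\xi)-c_0$ by a cutoff that equals $1$ on most of $(0,1)$. Fix such $\delta$ and $\gamma_j$.

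**The oscillating profile.** Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ near $0$. On $[t_i,t_{i+1}]$ put $\alpha_j=p_j/p>0$ and $s_j=\alpha_1+\dots+\alpha_{j-1}$. For $\sigma\in[0,1]$ define
$$Y(x,t,\sigma)=c_0+\chi_R(x)\sum_j\gamma_j\Big(\frac{\sigma-s_j(x,t)}{\alpha_j(x,t)}\Big).$$
The summands have disjoint supports in $\sigma$. Thus $Y$ is smooth, takes values in $I_\delta$, and equals $c_0$ for $\sigma$ near $0$ or $1$ and for large $|x|$. Extend it $1$-periodically in $\sigma$.

Let $\mathbf k=\bar F'(Y)$. Its mean over $\sigma$ is $\langle\mathbf k\rangle=\sum_j\alpha_j\mathsf k_j(\chi_R)$. Consequently
$$\partial_tp-\mathcal A(\langle\mathbf k\rangle p)=\varrho+\mathrm{Err},\qquad\mathrm{Err}=\sum_j\mathcal A\big((k_j-\mathsf k_j(\chi_R))p_j\big).$$
As $R\to\infty$, $\mathsf k_j(\chi_R)p_j\to\mathsf k_j(1)p_j$ in $L^1(0,T;W^{2,1})$. So we can fix $R$ with $\|\mathrm{Err}\|_{L^1(Q_T)}\le C\eta$, where $C$ depends only on $\mathcal L$ and the $p_j$.

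**The corrector.** Define
$$\Pi(\cdot,t,\sigma)=\int_0^\sigma\mathcal A\big[(\mathbf k(\cdot,t,\sigma')-\langle\mathbf k\rangle)\,p\big]\,d\sigma'.$$
It is smooth in $(t,\sigma)$ with values in $\mathcal W$, is $1$-periodic in $\sigma$, and vanishes at integer $\sigma$. For $l\in\mathbb N$ let $\tau_i=(t_{i+1}-t_i)/l$, and set on $[t_i,t_{i+1}]$
$$\bar v=Y\Big(x,t,\frac{t-t_i}{\tau_i}\Big),\qquad\pi=p+\tau_i\,\Pi\Big(x,t,\frac{t-t_i}{\tau_i}\Big).$$
At every $t_i$ we have $\bar v=c_0$ and $\pi=p$, so both functions are continuous on $[0,T]$. By the definition of $\Pi$,
$$\partial_t\pi-\mathcal A\big(\bar F'(\bar v)\pi\big)=\varrho+\mathrm{Err}+\tau_i\big(\partial_t\Pi-\mathcal A(\mathbf k\Pi)\big),\tag{14}$$
where $\partial_t\Pi$ is taken at fixed $\sigma$. The last term is $O(1/l)$ in $L^1(Q_T)$.

**Linearization.** For fixed $l$ and small $\varepsilon>0$, both $\bar v$ and $\bar u=\bar v+\varepsilon\pi$ are test paths. Since $\bar F$ is smooth,
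$$\varepsilon^{-1}\big(\bar F(\bar u)-\bar F(\bar v)\big)\to\bar F'(\bar v)\pi\quad\text{in }W^{2,1},\text{ uniformly in }t.$$
Hence $\varepsilon^{-1}(\bar g_u-\bar g_v)$ converges in $L^1(Q_T)$ to the right side of (14). Apply Lemma 9, divide by $\varepsilon$, and let $\varepsilon\to0$:
$$\int p(T)\psi'\le\int p_0W_0+\iint\varrho\,W+\|W\|_\infty\big(C\eta+O(1/l)\big).$$
Letting $l\to\infty$ and then $\eta\to0$ proves (13), and hence (12).

### 6.4 End of the proof of (a)

Adding $\varepsilon e^{-|x|^2}$ to $p_0$ and letting $\varepsilon\to0$ extends (12) to all $0\le p_0\in C_c^\infty$.

Take $\varrho=0$. Then $W_0\ge V_0$ a.e. Since $V_0$ is continuous, this holds at every Lebesgue point of $W_0$. As $V_0$ is an arbitrary member of $\mathcal V_T(\psi)$, we get $W_0\ge G_T\psi$ at all those points.

Take $p_0=0$. Then $W(x,s)\ge P^{k_1}_{t_1-s}V_1(x)$ for a.e. $(x,s)$ with $s<t_1$. Given a Lebesgue point $(x_*,s_*)\in Q_T$ of $W$, use partitions with $t_1=s_*$. Averaging over shrinking half-balls in $\{s<s_*\}$ gives $W(x_*,s_*)\ge V_1(x_*)$. As $V_1$ is an arbitrary member of $\mathcal V_{T-s_*}(\psi)$, we get $W(x_*,s_*)\ge G_{T-s_*}\psi(x_*)$. ∎

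### 6.5 Proof of (b)

In the spirit of [2], we perturb constant solutions. Let $K^*$ be the set of $k\in\mathbb R^d\times[0,\infty)$ such that $P^k_h\Psi_t\le\Psi_{t+h}$ a.e., for all $t,h\ge0$. It is closed, because $k\mapsto P_h^k\Psi_t$ is weak-$*$ continuous. It is convex, because
$$P_h^{\lambda k+(1-\lambda)k'}=P^k_{\lambda h}P^{k'}_{(1-\lambda)h}.$$

Let $\xi\in(m,M)$ be a point where $k=F'(\xi)$ exists, and let $0\le p_0\in C_c^\infty$. Take $v\equiv\xi$, and let $u$ be the source-free solution with $u(0)=\xi+\varepsilon p_0$. By comparison, $w^\varepsilon=(u-\xi)/\varepsilon$ takes values in $[0,\|p_0\|_\infty]$. In particular $u$ takes values in $I$ for small $\varepsilon$. Moreover
$$\partial_tw^\varepsilon=\mathcal A(kw^\varepsilon+o_\varepsilon),\qquad\|o_\varepsilon\|_\infty\to0 .$$
Testing with $P^k_{h-s}\phi$ gives $\int w^\varepsilon(h)\phi\to\int p_0P^k_h\phi$ for $\phi\in\mathcal W$, and then for all $\phi\in L^1$ by density. With $\phi=\Psi_t\mathbf 1_{B(0,R)}$, the hypothesis yields
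$$\int p_0\,P_h^k\big(\Psi_t\mathbf 1_{B(0,R)}\big)\le\int p_0\,\Psi_{t+h}.$$
Letting $R\to\infty$ shows that $F'(\xi)\in K^*$.

By absolute continuity, each element of $K$ is an average of $F'$, so $K\subset K^*$. As in Lemma 6, every $V\in\mathcal V_t(\psi)$ satisfies $V\le\Psi_t$ a.e. Since $G_t\psi$ is the limit of a sequence of such $V$, the claim follows. ∎

## 7. Two features of (6) that cannot be removed

**The enlargement of the ball.** The authors of [11, Remark 2.5(b)] would have liked to start their kernel from a Dirac mass, which corresponds to $\delta=0$. This is impossible in general.

Suppose that $f=0$ and $\ell=0<L$, as for the porous medium equation on $I=[0,M]$. Suppose also that $\mathcal L=\Delta$ or that $\mu$ has infinite mass. Write $B_R=B(0,R)$. We claim that there is no finite measure $\Sigma$ such that, for every $R>0$, (5) holds with $\psi=\mathbf 1_{B_R}$, $W_0=\Sigma*\mathbf 1_{B_R}$ and some bounded $W$.

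Otherwise Theorem 2(a) would give $\|G_T\mathbf 1_{B_R}\|_1\le\Sigma(\mathbb R^d)|B_R|$. For distinct $s_1,\dots,s_n\in(0,LT)$, Theorem 3(a) gives
$$\|G_T\mathbf 1_{B_R}\|_1\ge\mathbb E\,\Big|\bigcup_{i=1}^n(B_R-X_{s_i})\Big|.$$
The law of $X_s$ has no atoms for $s>0$ [16, Theorem 27.4], so the points $X_{s_i}$ are a.s. distinct. Dividing by $|B_R|$ and letting $R\to0$ gives $\Sigma(\mathbb R^d)\ge n$ for every $n$, a contradiction.

**The error term for non-Lipschitz $\varphi$.** Let $\mathcal L=\Delta$, $d\le2$, $f=0$, $\ell=0$ and $L=\infty$. Theorem 3(a) and recurrence of Brownian motion give $G_T\mathbf 1_{B_R}\equiv1$. By Theorem 2(a), no estimate (5) with $\psi=\mathbf 1_{B_R}$ and integrable $W_0$ can hold. So the last term of (6) cannot be dropped.
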